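\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumerate}
\usepackage[algo2e,boxruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,linktocpage=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\In}{\Gamma^-}
\newcommand{\Out}{\Gamma^+}
\newcommand{\Ear}{\mathsf{Ear}}
\newcommand{\Str}{\mathsf{Str}}
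\newcommand{\link}{\mathsf{link}}
\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}

\title{Weighted Matroid Intersection under Common Independence Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study matroid intersection under the common independence oracle, which only tells whether a given set is independent in both matroids. This oracle is strictly weaker than the minimum rank oracle, under which the unweighted problem was solved by B\'ar\'asz et al.\ and the weighted problem recently by Oki. Under the common independence oracle, even the unweighted problem has been open.

We give a deterministic strongly polynomial-time algorithm that finds a maximum-weight common independent set of each cardinality, for two arbitrary matroids, using this oracle alone. For the unweighted problem, we assemble an augmenting path from its subpaths by dynamic programming. For the weighted problem, we use the unweighted algorithm to recognize tight sets, and we improve a dual solution made of such sets without knowing which matroid each of them belongs to.
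\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}
The feasible solutions of the matroid intersection problem are the common independent sets of two matroids. The classical algorithms~\cite{edmonds1979,frank1981,lawler1975}, however, need more than a feasibility test: they query the two matroids separately, so they learn which of them rejects a set. B\'erczi, Kir\'aly, Yamaguchi, and Yokoi~\cite{berczi2023} asked how much of this information is necessary. They solved the weighted problem under the rank sum oracle, and also under the common independence and maximum rank oracles used together. With the common independence oracle alone, they solved two special cases: the unweighted problem when one matroid is a partition matroid with all-one upper bounds, and the weighted problem when one matroid is an elementary split matroid. They left the general case open, even without weights.

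Later work concentrated on the minimum rank oracle, which returns the smaller of the two ranks of a set. Building on~\cite{barasz2006}, B\'ar\'asz, B\'erczi, Kir\'aly, Oki, Yamaguchi, and Yokoi~\cite{barasz2024} gave a polynomial-time algorithm for the unweighted problem in this model and for several weighted special cases. They also proved that it is NP-hard to find an exchangeability graph consistent with the oracle's answers on small exchanges. Oki~\cite{oki2026} recently settled the weighted problem under the minimum rank oracle by constructing a compact extended formulation of the tangent cones of the common base polytope. His paper also records that the case of the common independence oracle remained unsolved.

The common independence oracle can be simulated by one call to the minimum rank oracle or to the rank sum oracle, while it can simulate neither of them~\cite{berczi2023}. It is simply the membership oracle of the feasible family. Tractability in this model therefore means that it suffices to know that the family \emph{is} the intersection of two matroids, with no access to the matroids themselves.

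The algorithms of~\cite{barasz2024,oki2026} depend on the minimum ranks of dependent sets. For example, suppose that $I$ is a common independent set and that the two fundamental circuits of an element $x$ are nested. Queries on subsets of $I+x$ then reveal only the smaller circuit. The minimum rank oracle can probe the larger one by adding one more element. The common independence oracle rejects every set that includes the smaller circuit, so a hidden exchangeability arc may show up only in an exchange of many elements.

\subsection*{Our results}
We answer the question of~\cite{berczi2023} in full: \emph{weighted matroid intersection is solvable in strongly polynomial time under the common independence oracle}, for arbitrary matroids and for each prescribed cardinality (Theorem~\ref{thm:weighted}). This implies the polynomial solvability results for the minimum rank and rank sum oracles mentioned above. It also gives a separation algorithm for the common independent set polytope (Corollary~\ref{cor:separation}). Our concern is polynomiality only, and the degree of our polynomial is large.

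We first solve the unweighted problem (Theorem~\ref{thm:unweighted}). As in the emulated searches of~\cite{berczi2023}, we store candidate paths and test the exchanges they define. We do not grow these paths from one end. Instead, we show that a suitably chosen augmenting path can be built from shorter pieces, at most three at a time, where each piece can be verified by the oracle. The verification rests on a test for the uniqueness of a common independent set of a given size (Lemma~\ref{lem:unique}).

For the weighted problem we work on the dual side. As in~\cite{oki2026}, the relevant inequalities are those that are tight at the current solution. We do not describe all of them; the unweighted algorithm only lets us recognize one when it is presented. We keep a list of tight sets that forms two laminar families, as in the classical theory~\cite{edmonds1970,frank1981}, although we never learn the partition into the two families. If the current solution is optimal but the list does not yet prove it, then one of two local changes improves the list (Lemma~\ref{lem:peel}). This step uses the acyclicity of a graph of arcs with zero reduced cost, in the spirit of the cancel-and-tighten method of Goldberg and Tarjan~\cite{goldberg1989}. The result is a pseudo-polynomial optimality test. We make it polynomial by truncating large dual variables, an idea going back to Tardos~\cite{tardos1985}, and finish by standard reductions~\cite{frank1987,schulz1995}. No exchangeability graph is ever constructed, so the hardness result of~\cite{barasz2024} does not apply.

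\subsection*{Organization}
Section~\ref{sec:preliminaries} fixes notation and collects known results. Section~\ref{sec:unweighted} solves the unweighted problem. Section~\ref{sec:tight} develops the operations on tight sets, and Section~\ref{sec:weighted} uses them to solve the weighted problem.

\section{Preliminaries}\label{sec:preliminaries}
See~\cite{schrijver2003} for background on matroids and linear programming. Let $\bM_1=(E,\cI_1)$ and $\bM_2=(E,\cI_2)$ be matroids on a set $E$ of size $n$. We write $\cI\coloneqq\cI_1\cap\cI_2$ and $\cI^k\coloneqq\{\,I\in\cI\mid |I|=k\,\}$. The \textbf{common independence oracle} decides whether a given set belongs to $\cI$. All our algorithms access the matroids only through this oracle, and a call takes unit time. If $J\in\cI$ and $Z\subseteq E\setminus J$, then the oracle for the minors $(\bM_1/J)|Z$ and $(\bM_2/J)|Z$ is also available: add $J$ to each query.

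The symmetric difference is denoted by $\triangle$ and the characteristic vector of $Z$ by $\chi_Z$. For a function $f$ on $E$ we put $f(Z)\coloneqq\sum_{e\in Z}f(e)$. Walks, paths, and cycles are directed, and we identify a path or a cycle with its vertex set when convenient. A \textbf{shortcut} of a path $e_1e_2\cdots e_m$ is an arc $(e_i,e_j)$ with $j>i+1$.

\begin{definition}
For $I\in\cI$, the \textbf{exchangeability graph} $D[I]$ has vertex set $E$ and arc set $A_1[I]\cup A_2[I]$, where
\begin{align*}
A_1[I]&\coloneqq\{\,(y,x)\mid y\in I,\ x\in E\setminus I,\ I+x-y\in\cI_1\,\},\\
A_2[I]&\coloneqq\{\,(x,y)\mid y\in I,\ x\in E\setminus I,\ I+x-y\in\cI_2\,\}.
\end{align*}
Its \textbf{sources} and \textbf{sinks} are the elements of $S_I\coloneqq\{\,x\in E\setminus I\mid I+x\in\cI_1\,\}$ and of $T_I\coloneqq\{\,x\in E\setminus I\mid I+x\in\cI_2\,\}$, respectively. For $x\in E\setminus I$, let $\In(x)$ and $\Out(x)$ be its sets of in-neighbors and out-neighbors. For $W\subseteq E$, let $\Gamma^\pm(W)\coloneqq\bigcup_{x\in W\setminus I}\Gamma^\pm(x)$.
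\end{definition}

If $x\in S_I$, then $\In(x)=I$; otherwise $\In(x)+x$ is the unique circuit of $\bM_1$ in $I+x$. The same holds for $T_I$, $\Out(x)$, and $\bM_2$.

\begin{lemma}[Brualdi~\cite{brualdi1969}, Krogdahl~\cite{krogdahl1977}]\label{lem:matching}
Let $I\in\cI$ and $i\in\{1,2\}$, and suppose that $Z\subseteq E$ satisfies $|Z\cap I|=|Z\setminus I|$. If $I\triangle Z\in\cI_i$, then $A_i[I]$ contains a perfect matching on $Z$. If $A_i[I]$ contains exactly one perfect matching on $Z$, then $I\triangle Z\in\cI_i$.
\end{lemma}

In particular, $I\triangle J$ can be partitioned into cycles of $D[I]$ for every $J\in\cI^{|I|}$. Moreover, a shortest cycle $C$ of $D[I]$ is an induced subgraph, and so $I\triangle C\in\cI^{|I|}$.

\begin{lemma}[{\cite[Section~41.2 and Theorem~41.5]{schrijver2003}}]\label{lem:optimality}
Let $I\in\cI$ and $w\colon E\to\QQ$.
\begin{enumerate}[\rm (a)]
\item $I$ has maximum cardinality in $\cI$ if and only if $D[I]$ has no $S_I$--$T_I$ path.
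\item $I$ has maximum weight in $\cI^{|I|}$ if and only if $D[I]$ has no cycle $C$ with $w(C\setminus I)>w(C\cap I)$.
\end{enumerate}
\end{lemma}

A set family is \textbf{laminar} if any two of its members are disjoint or nested. A laminar family on $E$ has at most $2n$ members.

\begin{lemma}[Edmonds~\cite{edmonds1970}; see~{\cite[Theorem~41.11]{schrijver2003}}]\label{lem:TU}
The incidence matrix of the union of two laminar families is totally unimodular.
\end{lemma}

\begin{theorem}[Frank and Tardos~\cite{frank1987}]\label{thm:FT}
Given $w\in\QQ^E$, one can find in strongly polynomial time a vector $\bar w\in\ZZ^E$, with entries of $\mathrm{O}(n^3)$ bits, such that $w^\top b$ and $\bar w^\top b$ have the same sign for all $b\in\{0,\pm1\}^E$.
\end{theorem}

\section{Cardinality Matroid Intersection}\label{sec:unweighted}
This section proves the following theorem.

\begin{theorem}\label{thm:unweighted}
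Under the common independence oracle, a common independent set of maximum cardinality can be found in polynomial time.
\end{theorem}

\subsection{Testing Uniqueness}
We begin with a problem in which nested fundamental circuits cause no trouble, because their presence already determines the answer.

\begin{lemma}\label{lem:unique}
Given $J\in\cI$, one can decide in polynomial time whether $\cI^{|J|}=\{J\}$.
\end{lemma}

\begin{proof}
We may assume that $J\ne\emptyset$, and we delete all elements $e$ with $\{e\}\notin\cI$. By Lemma~\ref{lem:matching}, the task is to decide whether $D[J]$ is acyclic. We first test all sets obtained from $J$ by exchanging one or two elements. If one of them is in $\cI$, we are done. Otherwise, every cycle of $D[J]$ has length at least six.

Let $x\in E\setminus J$. The sets $\In(x)$ and $\Out(x)$ are nonempty because $x$ is not a loop, and they are disjoint because there is no cycle of length two. Hence $x$ is neither a source nor a sink. For distinct $y,y'\in J$, we have $J+x-y-y'\in\cI$ if and only if one of $y,y'$ lies in $\In(x)$ and the other in $\Out(x)$. These pairs form a complete bipartite graph, from which we read off the \emph{unordered} pair $\{\In(x),\Out(x)\}$.

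Construct a digraph $H$ whose nodes are the triples $(x,P,Q)$ with $x\in E\setminus J$ and $\{P,Q\}=\{\In(x),\Out(x)\}$. It has an arc from $(x,P,Q)$ to $(x',P',Q')$ if $x\ne x'$ and there exist
\[
y_1\in P\setminus(P'\cup Q'),\qquad y_2\in Q\cap P',\qquad y_3\in Q'\setminus(P\cup Q)
\]
such that $J'\coloneqq J+x+x'-y_1-y_2-y_3\in\cI$. We show that $H$ has a cycle if and only if $D[J]$ has one.

Call a node $(x,P,Q)$ \emph{forward} if $P=\In(x)$ and \emph{backward} otherwise. Suppose that an arc of $H$ joins nodes of different kinds. Then $Q+x$ and $P'+x'$ are circuits of the same matroid. Neither of them contains $y_1$ or $y_3$, so $J-y_1-y_3$ spans $J'$ in that matroid. This is impossible, since $J'$ is independent and has size $|J|-1$. Thus the nodes of a cycle of $H$ are all forward or all backward. The elements $y_2$ of its arcs then give a closed walk in $D[J]$ or in the reverse of $D[J]$.

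Conversely, take a shortest cycle of $D[J]$, and let $y_1,x,y_2,x',y_3$ be consecutive vertices on it with $y_1\in J$. The cycle is induced and has length at least six. Hence $y_1,y_2,y_3$ satisfy the displayed conditions for the forward nodes of $x$ and $x'$. By Lemma~\ref{lem:matching}, $J'+y_3\in\cI_1$ and $J'+y_1\in\cI_2$, so $J'\in\cI$. The forward nodes along the cycle therefore form a cycle of $H$.
\end{proof}

\subsection{Minimal Ears}
Fix $I\in\cI$ and put $X\coloneqq E\setminus I$. For $L\subseteq I$, let
\[
S(L)\coloneqq\{\,x\in X\mid (I\setminus L)+x\in\cI_1\,\},\qquad
T(L)\coloneqq\{\,x\in X\mid (I\setminus L)+x\in\cI_2\,\}.
\]
We have $S(\emptyset)=S_I$ and $T(\emptyset)=T_I$. If $L\neq\emptyset$, then $S(L)$ is the set of out-neighbors of $L$ in $D[I]$, and $T(L)$ is the set of its in-neighbors. In all cases, $S(L\cup L')=S(L)\cup S(L')$ and $T(L\cup L')=T(L)\cup T(L')$.

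\begin{definition}
An \textbf{$L$-ear} is an $S(L)$--$T(L)$ path in $D[I]-L$. It is \textbf{minimal} if no proper subset of its vertex set includes an $L$-ear.
\end{definition}

An $L$-ear is minimal if and only if it has no shortcut, meets $S(L)$ only in its first vertex, and meets $T(L)$ only in its last vertex.

\begin{lemma}\label{lem:ear}
Let $L\subseteq I$ and $Z\subseteq E\setminus L$.
\begin{enumerate}[\rm (a)]
\item $Z$ includes an $L$-ear if and only if $(I\setminus L)\triangle Z'\in\cI^{|I\setminus L|+1}$ for some $Z'\subseteq Z$.
\item One can decide in polynomial time whether $Z$ is the vertex set of a minimal $L$-ear. If it is, then $(I\setminus L)\triangle Z\in\cI^{|I\setminus L|+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Contract $I\setminus(L\cup Z)$ in both matroids and restrict to $Z$. In these minors, $I\cap Z$ is a common independent set with sources $S(L)\cap Z$ and sinks $T(L)\cap Z$. Its exchangeability graph agrees with the subgraph of $D[I]$ induced by $Z$, except for arcs entering sources or leaving sinks. Such arcs do not affect the existence of a source--sink path, so (a) follows from Lemma~\ref{lem:optimality}(a).

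By (a), $Z$ is the vertex set of a minimal $L$-ear if and only if $Z$ is inclusionwise minimal subject to $(I\setminus L)\triangle Z\in\cI^{|I\setminus L|+1}$. This says that $Z\setminus I$ is the unique common independent set of size $|I\cap Z|+1$ in the minors, which can be tested by Lemma~\ref{lem:unique}.
\end{proof}

\subsection{Assembling an Augmenting Path}
Number the elements as $e_1,\dots,e_n$ and put $\ell(e_i)\coloneqq2^i$, so that distinct sets have distinct $\ell$-values. Algorithm~\ref{alg:augment} fills two tables. The first has an entry $\Ear[L,x,x']$ for all $x,x'\in X$ and $L\subseteq I$ with $|L|\le2$. The second has an entry $\Str[u,v]$ for all $u,v\in E$. An entry is either undefined or holds a subset of $E$. To \textbf{offer} $Z$ to an entry means to store $Z$ there if the entry is undefined or holds a set with a larger $\ell$-value.

\begin{algorithm2e}[ht!]
\caption{\textsc{AugmentCI}$[E,\cI,I]$}\label{alg:augment}
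\Input{The common independence oracle and a set $I\in\cI$.}
\Output{A set in $\cI^{|I|+1}$, or the message that none exists.}
\BlankLine

Set $\Str[u,u]\gets\{u\}$ for all $u\in E$, and leave the other entries undefined. Run $2n^2+1$ rounds of Steps~2--4. In each round, the \emph{values} are the sets held by the tables at its beginning.

For each union $Z$ of at most three values and each $L\subseteq I\setminus Z$ with $|L|\le2$, if $Z$ is the vertex set of a minimal $L$-ear, offer $Z$ to $\Ear[L,x,x']$ for all $x,x'\in Z\cap X$.

For each $y\in I$ and each value $Z$ of an entry $\Ear[\{y\},x,x']$, offer $Z+y$ to $\Str[u,v]$ for all $u,v\in Z+y$.

For any two intersecting values $Z,Z'$ of $\Str$, offer $Z\cup Z'$ to $\Str[u,v]$ for all $u,v\in Z\cup Z'$.

After the last round, if some entry $\Ear[\emptyset,x,x']$ holds a set $Z$, return $I\triangle Z$. Otherwise, report that $\cI^{|I|+1}=\emptyset$.
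\end{algorithm2e}

The algorithm runs in polynomial time by Lemma~\ref{lem:ear}(b). A set held by $\Ear[L,x,x']$ is a minimal $L$-ear containing $x$ and $x'$. A $\{y\}$-ear together with $y$ is a cycle. Hence a set held by $\Str[u,v]$ contains $u$ and $v$ and induces a strongly connected subgraph of $D[I]$. Theorem~\ref{thm:unweighted} follows by applying the next lemma repeatedly, starting from $I=\emptyset$.

\begin{lemma}
The output of Algorithm~\ref{alg:augment} is correct.
\end{lemma}

\begin{proof}
A returned set belongs to $\cI^{|I|+1}$ by Lemma~\ref{lem:ear}(b). Suppose that $\cI^{|I|+1}\neq\emptyset$, and let $P$ be an $S_I$--$T_I$ path minimizing $\ell(P)$. Then $P$ is a minimal $\emptyset$-ear. We show that it is eventually stored.

Let $Q$ be a subpath of $P$, from $u$ to $v$. If a set $Z$ includes a $u$--$v$ path, then $\ell(Z)\geq\ell(Q)$, because $(P\setminus Q)\cup Z$ includes an $S_I$--$T_I$ path. This has two consequences.
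\begin{itemize}
\item Every set offered to $\Str[u,v]$ includes a $u$--$v$ path. So once $Q$ is offered to this entry, it stays there. We then say that $Q$ is \emph{recorded in $\Str$}.
\item Suppose that $Q$ is a minimal $L$-ear with $|L|\le2$. Then $u\in S(L)$ and $v\in T(L)$, so every minimal $L$-ear containing $u$ and $v$ starts at $u$ and ends at $v$. So once $Q$ is offered to $\Ear[L,u,v]$, it stays there. We say that $Q$ is \emph{recorded in $\Ear$} when this has happened for all such $L$.
\end{itemize}
Since $P$ has at most $n^2$ subpaths, there is a round in which no subpath becomes newly recorded in either table. The following claim, applied to $P$, completes the proof.

\begin{claim}
At the beginning of this round, every subpath $Q$ of $P$ that is a minimal $L$-ear for some $L$ with $|L|\le 2$ is recorded in $\Ear$.
\end{claim}

\begin{proof}
We use induction on $|Q|$. By the choice of the round, it suffices to write $Q$ as a union of at most three values. Let $Q=x_0y_1x_1\cdots y_mx_m$, and write $Q[u,v]$ for its subpath from $u$ to $v$. Recall that $Q$ has no shortcut.

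Let $1\le j\le m$. If $y_j$ has an arc to some $x_i$ with $i<j$, take the largest such $i$. Then $Q[x_i,x_{j-1}]$ is a minimal $\{y_j\}$-ear, and we call $Q[x_i,y_j]$ a \emph{basic interval}. If some $x_i$ with $i\geq j$ has an arc to $y_j$, take the smallest such $i$. Then $Q[x_j,x_i]$ is a minimal $\{y_j\}$-ear, and we call $Q[y_j,x_i]$ a basic interval as well. These ears are shorter than $Q$, so they are recorded in $\Ear$. By Step~3 and the choice of the round, every basic interval is recorded in $\Str$.

Cut the path $Q$ at every arc that lies in no basic interval, and call the resulting subpaths \emph{blocks}. A block is a single vertex, or it is obtained from basic intervals by repeatedly taking the union of two intersecting subpaths. By Step~4 and the choice of the round, every block is recorded in $\Str$.

Let $B$ be the first block that ends in $I$, or the last block if none ends in $I$. Let $Q^-$ and $Q^+$ be the parts of $Q$ before and after $B$.

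If $Q^-$ is nonempty, it ends at some $x_{j-1}$, and $B$ starts at $y_j$. Since $(x_{j-1},y_j)$ lies in no basic interval, $y_j$ has no arc into $Q^-$. Choose $L_0\subseteq L$ with $|L_0|\le1$ and $x_0\in S(L_0)$. Then $Q^-$ meets $S(L_0+y_j)$ only in $x_0$. It meets $T(L_0+y_j)$ only in $x_{j-1}$, since $T(L)\cap Q=\{x_m\}$ and $Q$ has no shortcut. Thus $Q^-$ is a minimal $(L_0+y_j)$-ear.

If $Q^+$ is nonempty, then $B$ ends at some $y_j$, and $Q^+$ starts at $x_j$. Since $(y_j,x_j)$ lies in no basic interval, no vertex of $Q^+$ has an arc to $y_j$. Choose $L_0\subseteq L$ with $|L_0|\le1$ and $x_m\in T(L_0)$. In the same way, $Q^+$ is a minimal $(L_0+y_j)$-ear.

By induction, each of $Q^-$ and $Q^+$ is empty or recorded in $\Ear$. Hence $Q=Q^-\cup B\cup Q^+$ is a union of at most three values.
\end{proof}

Thus $P$ is stored in an entry $\Ear[\emptyset,x,x']$, and the algorithm returns a set.
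\end{proof}

\section{Tight Sets}\label{sec:tight}
We keep $I\in\cI$ fixed and write $X\coloneqq E\setminus I$, $D\coloneqq D[I]$, and $A_i\coloneqq A_i[I]$.

For $W\subseteq E$, a \textbf{$W$-walk} is a walk in $D$ all of whose vertices in $X$ belong to $W$; its vertices in $I$ are unrestricted. For $L\subseteq I$, let $\link(L,W)$ be the statement that some $W$-walk with at least one arc starts and ends in $L$. It is false if $L=\emptyset$. Otherwise, it says that $(W\cap X)\cup(I\setminus L)$ includes an $L$-ear. By Lemma~\ref{lem:ear}(a) and Theorem~\ref{thm:unweighted}, \emph{we can evaluate $\link(L,W)$ in polynomial time}. This is the only way in which the rest of the paper queries $D$.

If $\link(L,W)$ holds, then deleting elements one by one gives a minimal $W'\subseteq W\cap X$ with $\link(L,W')$. Any $W'$-walk witnessing $\link(L,W')$ visits all of $W'$.

\begin{definition}
A set $F\subseteq E$ is \textbf{tight} if $\link(I\setminus F,F)$ is false. It is \textbf{$1$-closed} if $\In(F)\subseteq F$, and \textbf{$2$-closed} if $\Out(F)\subseteq F$. A family is \textbf{bilaminar} if it can be partitioned into a laminar family of $1$-closed sets and a laminar family of $2$-closed sets.
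\end{definition}

For $i=1,2$, every $i$-closed set is tight, and unions and intersections of $i$-closed sets are $i$-closed. We can test tightness, but we have no test for being $i$-closed. Accordingly, the partition of a bilaminar family will appear only in proofs.

Put $\sigma(e)\coloneqq1$ for $e\in X$ and $\sigma(e)\coloneqq-1$ for $e\in I$.

\begin{lemma}\label{lem:balance}
If $C$ is a cycle of $D$ and $F$ is tight, then $\sigma(C)=0$ and $\sigma(C\cap F)\le0$.
\end{lemma}

\begin{proof}
The vertices of $C$ alternate between $X$ and $I$, so $\sigma(C)=0$. If $\sigma(C\cap F)>0$, then some maximal subpath of $C$ inside $F$ has both ends in $X$. Together with its neighbors on $C$, it witnesses $\link(I\setminus F,F)$.
\end{proof}

\subsection{Splitting and Uncrossing}

\begin{lemma}\label{lem:split}
Given a tight set $F$, one can in polynomial time either partition $F$ into two nonempty tight sets, or correctly conclude that $F$ is $1$-closed or $2$-closed.
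\end{lemma}

\begin{proof}
Let $L\coloneqq I\setminus F$. For each $x_0\in F\cap X$, start with $W\coloneqq\{x_0\}$ and repeat the following. Compute
\[
N\coloneqq\{\,y\in F\cap I\mid\link(L+y,W)\,\},\qquad V\coloneqq W\cup N.
\]
If $F\setminus V$ is tight, stop. Otherwise $\link(L\cup N,F\setminus V)$ holds, and we add to $W$ a minimal $W'\subseteq(F\setminus V)\cap X$ with $\link(L\cup N,W')$. The set $W$ grows each time, so the process stops. If $V$ is then tight and $V\ne F$, output the partition $\{V,F\setminus V\}$.

It remains to show that some $x_0$ succeeds if $F$ is neither $1$-closed nor $2$-closed. Choose $x_0,x_1\in F\cap X$ such that $\Out(x_0)$ and $\In(x_1)$ both meet $L$. We claim that, throughout the run for $x_0$, each vertex of $W$ starts a $W$-walk ending in $L$. This holds initially. Whenever it holds, the tightness of $F$ implies $\In(W)\cap L=\emptyset$, and hence $x_1\notin W$ and $N=\In(W)$. A walk witnessing $\link(L\cup N,W')$ visits all of $W'$ and ends in $L\cup\In(W)$, so the claim is preserved. At the end, $V=W\cup\In(W)$ is $1$-closed and does not contain $x_1$.
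\end{proof}

\begin{lemma}\label{lem:uncross}
Given a multiset of $m$ tight sets, one can find, in time polynomial in $n$ and $m$, a multiset that has the same sum of characteristic vectors and whose distinct members form a bilaminar family.
\end{lemma}

\begin{proof}
Discard empty sets, and apply the following operations as long as possible.
\begin{itemize}
\item Replace a member by its two parts if Lemma~\ref{lem:split} splits it.
\item Replace two intersecting, non-nested members by their union and intersection if both of these are tight.
\end{itemize}
The sum of characteristic vectors is preserved. The first operation increases the number of members. The second preserves this number and increases $\sum_F|F|^2$. These two quantities are at most $mn$ and $mn^2$, so there are polynomially many operations. At the end every member is $1$-closed or $2$-closed. Any two $i$-closed members are disjoint or nested, since otherwise the second operation would apply.
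\end{proof}

\subsection{Attaching an Element to a Packing}
A \textbf{packing} in a family is a subfamily of pairwise disjoint sets. If the in-neighbors of $x\in X$ are covered by a packing of $1$-closed sets, then $x$ and these sets together form a tight set. We need to find such a tight set although we know neither $\In(x)$ nor which sets are $1$-closed.

\begin{lemma}\label{lem:attach}
Let $\cS$ be a bilaminar family, and let $x\in X$ belong to none of its members. In polynomial time, Algorithm~\ref{alg:attach} either fails or returns a packing $\cC\subseteq\cS$ such that $x+\bigcup\cC$ is tight. If $\cS$ has a partition into laminar families $\cS_i$ of $i$-closed sets $(i=1,2)$ with $\In(x)\subseteq\bigcup\cS_1$, then the algorithm does not fail.
\end{lemma}

\begin{algorithm2e}[ht!]
\caption{\textsc{Attach}$[\cS,x]$}\label{alg:attach}
\Input{A bilaminar family $\cS$ and an element $x\in X\setminus\bigcup\cS$.}
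\Output{A packing $\cC\subseteq\cS$ such that $x+\bigcup\cC$ is tight, or failure.}
\BlankLine

Set $W\gets\{x\}$.

For all $P,P',P''\in\cS\cup\{\emptyset\}$ and $y^*\in I\setminus P$, do the following. Put $N\coloneqq\{\,y\in I\setminus(P+y^*)\mid\link(\{y,y^*\},W\cup P)\,\}$ and $B\coloneqq W\cup N\cup P$. Call $Q\in\cS$ \emph{admissible} if $Q\in\{P',P''\}$, or if $Q$ is disjoint from $P+y^*$ and $B\cup Q$ is tight. Search for a packing $\cC$ of admissible sets covering $B\cap I$. If one is found and $x+\bigcup\cC$ is tight, return it.

Put $O\coloneqq\{\,y\in I\mid\link(\{y\},W)\,\}$. If $\link(\{y\},W\cup Q)$ holds for some $Q\in\cS$ and $y\in I\setminus(O\cup Q)$, then add to $W$ a minimal $W'\subseteq(W\cup Q)\cap X$ with $\link(\{y\},W')$, and go to Step~2.

Search for a packing $\cC\subseteq\cS$ covering $O$. If one is found and $x+\bigcup\cC$ is tight, return it. Otherwise, fail.
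\end{algorithm2e}

\begin{proof}
A packing from a given subfamily of $\cS$ that covers a given set is an integral solution of a linear system whose matrix is totally unimodular by Lemma~\ref{lem:TU}. Hence the searches in Steps~2 and~4 can be done by linear programming. Each return from Step~3 to Step~2 enlarges $W$, because $y\notin O$ implies $W'\not\subseteq W$. Thus the running time is polynomial, and any returned packing has been verified.

We first describe how a packing can fail to give a tight set.

\begin{claim}\label{cl:walk}
Let $\cC\subseteq\cS$ be a packing such that $G\coloneqq x+\bigcup\cC$ is not tight, and let $R$ be a shortest walk witnessing $\link(I\setminus G,G)$. Then $R$ passes through $x$. Each inner vertex before $x$ lies in a member of $\cC$ that is not $1$-closed and that $R$ last entered by an arc of $A_1$. Each inner vertex after $x$ lies in a member that is not $2$-closed and that $R$ next leaves by an arc of $A_2$.
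\end{claim}

\begin{proof}
The inner vertices of $R$ are distinct and belong to $G$, and the first arc of $R$ is in $A_1$. If $R$ enters a member $Q$ by an arc of $A_1$, then $Q$ is not $1$-closed, so it is $2$-closed. Hence $R$ leaves $Q$ by an arc of $A_1$, whose head is $x$ or lies in another member. As $R$ ends outside $G$, it must reach $x$. The part after $x$ is symmetric.
\end{proof}

Now assume that $\In(x)\subseteq V\coloneqq\bigcup\cS_1$. We will maintain the following invariant, which holds initially:
\begin{equation}\label{eq:invariant}
W-x\subseteq V,\ \text{ and there is a $W$-walk from $u$ to $v$ for all $u,v\in W$.}
\end{equation}
It implies $\In(W)\subseteq V$. Call $(P,y^*)$ an \emph{exit} if $P\in\cS_1\cup\{\emptyset\}$, $y^*\in I\setminus(P\cup\In(W))$, and there is a $(W\cup P)$-walk from $W$ to $y^*$.

\begin{claim}\label{cl:exit}
If an exit exists, then Step~2 returns a packing.
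\end{claim}

\begin{proof}
Let $(P,y^*)$ be an exit. Let $P'$ be the maximal member of $\cS_1$ including $P$, or $\emptyset$ if $P=\emptyset$. Let $P''$ be the maximal member of $\cS_1$ containing $y^*$, or $\emptyset$ if there is none. Consider this choice in Step~2.

We have $\In(W\cup P)\subseteq\In(W)\cup P$, and this set does not contain $y^*$. By~\eqref{eq:invariant}, every vertex of $\In(W)$ starts a $(W\cup P)$-walk to $y^*$. Hence $N=\In(W)\setminus P$. It follows that $B$ is $1$-closed and that $\In(x)\subseteq B\cap I\subseteq V$. Every maximal member of $\cS_1$ is admissible: either it is $P'$ or $P''$, or it is disjoint from $P+y^*$ and its union with $B$ is $1$-closed. These members form a packing covering $B\cap I$, so the search finds some packing $\cC$.

Suppose that $x+\bigcup\cC$ is not tight, and take $R$ as in Claim~\ref{cl:walk}. Let $y$ be the first vertex of $R$ in $B\cap I$. It precedes $x$ because $\In(x)\subseteq B$, and it is an inner vertex because $\cC$ covers $B\cap I$. So $y$ lies in a member $Q\in\cC$ that is not $1$-closed, and $R$ last entered $Q$ from a vertex $y'\in I\setminus Q$. By the choice of $y$, we have $y'\notin B$. Since $Q\notin\{P',P''\}$, the set $Q$ is disjoint from $P+y^*$ and $B\cup Q$ is tight. In particular, $y\in N\subseteq\In(W)$. Follow $R$ from $y'$ to $y$, and continue by a $(W\cup P)$-walk to $y^*$. This is a $(B\cup Q)$-walk with both ends in $I\setminus(B\cup Q)$, a contradiction.
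\end{proof}

We may therefore assume that there is no exit when Step~3 is reached. Taking $P=\emptyset$ gives $\Out(W)\subseteq\In(W)$. By~\eqref{eq:invariant}, we obtain $O=\Out(W)\subseteq V$.

Suppose that Step~3 finds $Q$, $y$, and $W'$, and take a closed $W'$-walk from $y$ to $y$, which visits all of $W'$. The tail of its last arc is not in $W$, since $y\notin\Out(W)$, so it is in $Q$. As $y\notin Q$, the set $Q$ is not $2$-closed, and hence $Q\in\cS_1$. The head of the first arc is then not in $Q$, so it is in $W$. Thus $W'$ meets $W$ and $W'\setminus W\subseteq V$, which preserves~\eqref{eq:invariant}.

Finally, suppose that Step~4 is reached. The maximal members of $\cS_1$ cover $O$, so the search finds some packing $\cC$. Assume that $x+\bigcup\cC$ is not tight, and take $R$ as in Claim~\ref{cl:walk}. Let $y$ be the last vertex of $R$ in $O$. It follows $x$ because $\Out(x)\subseteq O$, and it is an inner vertex because $\cC$ covers $O$. So $y$ lies in a member $Q\in\cS_1$, which $R$ next leaves to a vertex $y^*\in I\setminus(O\cup Q)$. As $y\in\Out(W)$, there is a $(W\cup Q)$-walk from $W$ to $y^*$. Since $(Q,y^*)$ is not an exit, we have $y^*\in\In(W)$. Then $\link(\{y^*\},W\cup Q)$ holds by~\eqref{eq:invariant}, and Step~3 would have gone back to Step~2. This contradiction shows that the algorithm does not fail.
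\end{proof}

\section{Weighted Matroid Intersection}\label{sec:weighted}
We now turn to the main theorem.

\begin{theorem}\label{thm:weighted}
There is a deterministic strongly polynomial-time algorithm that, given the common independence oracle of two matroids on $E$ and a weight function $w\colon E\to\QQ$, finds a maximum-weight member of $\cI^k$ for every $k$ with $\cI^k\neq\emptyset$. In particular, it finds a maximum-weight common independent set.
\end{theorem}

We retain the notation of Section~\ref{sec:tight}. For $g\colon E\to\ZZ$, a cycle $C$ of $D$ is \textbf{$g$-positive} if $g(C)>0$. In view of Lemma~\ref{lem:optimality}(b), the main task is to decide whether such a cycle exists. We do this first in pseudo-polynomial time and then in polynomial time.

\subsection{Certificates}

\begin{definition}
Let $\cL$ be a family of tight sets. A \textbf{certificate} for $g\colon E\to\ZZ$ on $\cL$ is a triple $(\alpha,\lambda,s)\in\ZZ\times\ZZ_{\ge0}^{\cL}\times\ZZ_{\ge0}^E$ such that
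\begin{equation}\label{eq:certificate}
g(e)=\sigma(e)\Bigl(\alpha+\sum_{F\in\cL\colon e\in F}\lambda_F\Bigr)-s(e)\qquad(e\in E).
\end{equation}
We call $s$ its \textbf{slack}. A \textbf{pseudo-cycle} of $\cL$ is a nonempty set $Z\subseteq E$ with $\sigma(Z)=0$ and $\sigma(Z\cap F)\le0$ for all $F\in\cL$.
\end{definition}

By Lemma~\ref{lem:balance}, every cycle of $D$ is a pseudo-cycle of $\cL$. Summing~\eqref{eq:certificate} over a pseudo-cycle $Z$ gives
\begin{equation}\label{eq:gain}
g(Z)=\sum_{F\in\cL}\lambda_F\,\sigma(Z\cap F)-s(Z)\le-s(Z)\le 0.
\end{equation}
Thus a certificate proves that there is no $g$-positive cycle.

Let $\mu(\cL)$ be the maximum of $g(Z)/|Z|$ over the pseudo-cycles $Z$ of $\cL$, and let $U(\cL)$ be the union of the pseudo-cycles attaining it. If there is no pseudo-cycle, put $\mu(\cL)\coloneqq-\infty$.

\begin{lemma}\label{lem:LP}
Let $\cL$ be bilaminar. The following can be done in polynomial time.
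\begin{enumerate}[\rm (a)]
\item Compute $\mu(\cL)$ and $U(\cL)$.
\item Given $h\colon E\to\ZZ$ with $h(Z)\le0$ for every pseudo-cycle $Z$ of $\cL$, find a certificate for $h$ on $\cL$ whose entries are at most $\|h\|_1$ in absolute value.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the cone
\[
K\coloneqq\Bigl\{\,z\in\RR_{\ge0}^E\Bigm|\sum_{e\in E}\sigma(e)z(e)=0,\ \ \sum_{e\in F}\sigma(e)z(e)\le0\ \ (F\in\cL)\,\Bigr\}.
\]
Its constraint matrix is totally unimodular by Lemma~\ref{lem:TU}, since adding $E$ preserves laminarity and changing the signs of columns preserves total unimodularity. Hence $K\cap[0,1]^E$ is an integral polytope, and $K$ is generated by the characteristic vectors of the pseudo-cycles. So $\mu(\cL)=\max\{\,g^\top z\mid z\in K,\ z(E)=1\,\}$, and $U(\cL)$ is the union of the supports of the optimal solutions. This proves (a).

In (b), we have $h^\top z\le0$ on $K$. By Farkas' lemma, the system~\eqref{eq:certificate} for $h$ has a real solution with $\lambda,s\ge0$. Write $\alpha$ as a difference of two nonnegative variables and take a basic feasible solution. The inverse of a basis matrix has entries in $\{0,\pm1\}$, so this solution is integral and satisfies the bound.
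\end{proof}

\subsection{A Pseudo-Polynomial Optimality Test}
The next lemma creates slack at one more element.

\begin{lemma}\label{lem:peel}
Let $(\alpha,\lambda,s)$ be a certificate for $h$ on a bilaminar family $\cL$. Suppose that $s=0$ on a nonempty set $U\subseteq E$ and $s\ge2$ on $E\setminus U$. In polynomial time, one can either
\begin{itemize}
\item correctly conclude that $D$ has a cycle $C$ with $h(C)=0$, or
\item find $e\in U$ and a certificate for $h$, on some family of tight sets, whose slack is positive on $(E\setminus U)+e$ and in which $\sum_F\lambda_F$ has increased by at most one.
\end{itemize}
\end{lemma}

\begin{proof}
Remove from $\cL$ the sets $F$ with $\lambda_F=0$. We try all moves of the following two kinds.

\medskip\noindent
\textbf{Move at $x\in U\cap X$.}
Apply Lemma~\ref{lem:attach} to $x$ and the bilaminar family
\[
\cS\coloneqq\{\,F\in\cL\mid x\notin F\,\}\cup\{\,\{y\}\mid y\in I\setminus U\,\}.
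\]
Suppose that it returns a packing $\cC$, and let $G\coloneqq x+\bigcup\cC$. Increase $\lambda_G$ and $s(x)$ by one. For each member of $\cC$ of the form $\{y\}$ with $y\in I\setminus U$, decrease $s(y)$ by one. For each other member $F\in\cC$, decrease $\lambda_F$ by one.

\medskip\noindent
\textbf{Move at $y\in U\cap I$.}
Choose $F\in\cL\cup\{E\}$ containing $y$, and let $G\coloneqq(F-y)\setminus(X\setminus U)$. Suppose that $G$ is tight. Increase $\lambda_G$ and $s(y)$ by one, and decrease $s(x)$ by one for each $x\in(F\cap X)\setminus U$. Decrease $\alpha$ by one if $F=E$, and decrease $\lambda_F$ by one otherwise.

\medskip
In both moves, $G$ is added to the family with multiplier zero first if it is not already there. Each move preserves~\eqref{eq:certificate} and gives a certificate as required. It remains to show that some move is possible if $D$ has no cycle $C$ with $h(C)=0$.

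Fix a partition of $\cL$ into laminar families $\cL_i$ of $i$-closed sets $(i=1,2)$. Call an arc of $A_i$ with ends $x\in X$ and $y\in I$ \emph{level} if every member of $\cL_i$ that contains $y$ also contains $x$. As the members of $\cL_i$ are $i$-closed, each of them contains both ends of such an arc or neither.

Suppose that a cycle $C\subseteq U$ consists of level arcs. For each $i$, its arcs in $A_i$ form a perfect matching on $C$. So $\sigma(C\cap F)=0$ for all $F\in\cL$, and~\eqref{eq:gain} gives $h(C)=0$, contrary to our assumption. The level arcs inside $U$ therefore form an acyclic graph, and some $e\in U$ is entered by no level arc from $U$.

If $e=x\in X$, then each $y\in\In(x)\cap U$ lies in a member of $\cL_1$ that avoids $x$. Let $\cS_1$ consist of the members of $\cL_1$ avoiding $x$ and the singletons $\{y\}$ with $y\in I\setminus U$. This is a laminar family of $1$-closed sets covering $\In(x)$, and $\cS\setminus\cS_1\subseteq\cL_2$. By Lemma~\ref{lem:attach}, the move at $x$ is possible.

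If $e=y\in I$, let $F$ be the smallest member of $\cL_2\cup\{E\}$ containing $y$. Every arc from $F$ to $y$ is level, so no vertex of $F\cap U$ has an arc to $y$. Hence $(F-y)\setminus(X\setminus U)$ is $2$-closed, and the move at $y$ is possible.
\end{proof}

\begin{lemma}\label{lem:pseudo}
Given $g\colon E\to\ZZ$, one can, in time polynomial in $n$ and $\|g\|_\infty$, either correctly conclude that $D$ has a $g$-positive cycle, or find a certificate for $g$ on a bilaminar family.
\end{lemma}

\begin{proof}
We maintain a bilaminar family $\cL$, initially empty. In each iteration, compute $\mu\coloneqq\mu(\cL)$ and $U\coloneqq U(\cL)$. If $\mu\le0$, then Lemma~\ref{lem:LP}(b) gives a certificate for $g$, and we stop.

Otherwise, write $\mu=a/b$ with integers $1\le b\le n$ and $1\le a\le n\|g\|_\infty$, and put $f(e)\coloneqq b\,g(e)-a$ for $e\in E$. Every pseudo-cycle $Z$ of $\cL$ satisfies $f(Z)\le0$, and $f(Z)\le-1$ if $Z\not\subseteq U$. So Lemma~\ref{lem:LP}(b) applies to $nf+\chi_{E\setminus U}$. Add $\chi_{E\setminus U}$ to the slack of the resulting certificate, and double all entries. This gives a certificate for $h\coloneqq2nf$ with slack at least two outside $U$. Each element of $U$ lies in a pseudo-cycle $Z$ with $h(Z)=0$, so the slack is zero on $U$ by~\eqref{eq:gain}.

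Apply Lemma~\ref{lem:peel}. If it concludes that some cycle $C$ has $h(C)=0$, then $g(C)=\mu|C|>0$, and we stop. Otherwise, we obtain $e\in U$ and a certificate for $h$ with positive slack on $(E\setminus U)+e$. Take $\lambda_F$ copies of each set $F$ in this certificate. The number of copies is polynomial in $n$ and $\|g\|_\infty$ by the bound in Lemma~\ref{lem:LP}(b). Lemma~\ref{lem:uncross} turns them into a certificate for $h$, with the same slack, on a bilaminar family $\cL'$. We replace $\cL$ by $\cL'$ and repeat.

By~\eqref{eq:gain}, every pseudo-cycle $Z$ of $\cL'$ has $h(Z)\le0$, with equality only if $Z\subseteq U-e$. Thus either $\mu(\cL')<\mu$, or $\mu(\cL')=\mu$ and $U(\cL')\subseteq U-e$. There are at most $n^2\|g\|_\infty$ possible positive values of $\mu$, so there are at most $n^3\|g\|_\infty+1$ iterations. Each of them takes time polynomial in $n$ and $\|g\|_\infty$.
\end{proof}

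\subsection{Scaling and Optimization}

\begin{lemma}\label{lem:scaling}
Given $g\colon E\to\ZZ$, one can decide whether $D$ has a $g$-positive cycle in time polynomial in $n$ and $\log(\|g\|_\infty+1)$.
\end{lemma}

\begin{proof}
If $\|g\|_\infty\le24n^2$, apply Lemma~\ref{lem:pseudo}. Otherwise, put
\[
\Delta\coloneqq\left\lceil\frac{\|g\|_\infty}{24n^2}\right\rceil,\qquad
\hat g\coloneqq\lfloor g/\Delta\rfloor,\qquad \rho\coloneqq g-\Delta\hat g,
\]
where the floor is taken entrywise. Then $\|\hat g\|_\infty\le24n^2$ and $0\le\rho<\Delta$. Apply Lemma~\ref{lem:pseudo} to $\hat g$. A $\hat g$-positive cycle is $g$-positive, so we may assume that we obtain a certificate $(\alpha,\lambda,s)$ for $\hat g$ on a bilaminar family $\cL$. Define
\[
g'(e)\coloneqq\rho(e)+\Delta\Bigl(\sigma(e)\sum_{F\in\cL\colon e\in F}\min\{\lambda_F,n\}-\min\{s(e),n\}\Bigr)\qquad(e\in E).
\]
Since $|\cL|\le4n$, we have $\|g'\|_\infty\le(4n^2+n+1)\Delta\le6n^2\Delta\le\|g\|_\infty/2$.

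Let $C$ be a cycle of $D$, and put $d_F\coloneqq-\sigma(C\cap F)\in\ZZ_{\ge0}$ for $F\in\cL$. By~\eqref{eq:gain},
\[
g(C)=\rho(C)-\Delta\Bigl(\sum_{F\in\cL}\lambda_Fd_F+s(C)\Bigr).
\]
The value $g'(C)$ is given by the same formula with each $\lambda_F$ and $s(e)$ truncated at $n$. If the truncation changes no term, then $g'(C)=g(C)$. Otherwise, both values are at most $\rho(C)-n\Delta<0$. So $g$ and $g'$ have the same positive cycles. We replace $g$ by $g'$ and repeat, which halves $\|g\|_\infty$ each time.
\end{proof}

We can now complete the proof of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
By Theorem~\ref{thm:FT}, we may assume that $w$ is integral with entries of $\mathrm{O}(n^3)$ bits. By Theorem~\ref{thm:unweighted}, we can find a member of each nonempty $\cI^k$. Fix such a $k$.

We first show how to improve a given $I\in\cI^k$ with respect to an integral weight function $w'$. Put $g(e)\coloneqq\sigma(e)w'(e)$. If $D[I]$ has no $g$-positive cycle, then $I$ is optimal by Lemma~\ref{lem:optimality}(b). Otherwise, find an inclusionwise minimal $Z\subseteq E$ that includes a $g$-positive cycle. This takes at most $n$ further applications of Lemma~\ref{lem:scaling}, since an element can be excluded by changing its $g$-value to $-\|g\|_1-1$.

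The subgraph of $D[I]$ induced by $Z$ is the exchangeability graph of $I\cap Z$ in the minors $(\bM_i/(I\setminus Z))|Z$. By Lemma~\ref{lem:optimality}(b), there is $J\in\cI^k$ with $I\triangle J\subseteq Z$ and $w'(J)>w'(I)$. The set $I\triangle J$ can be partitioned into cycles of $D[I]$, and one of them is $g$-positive. By minimality, $I\triangle J=Z$. Thus $I\triangle Z$ is a heavier member of $\cI^k$.

Finally, we use bit scaling as in~\cite{schulz1995}. Choose $p=\mathrm{O}(n^3)$ with $2^p>\|w\|_\infty$, and put $w_j\coloneqq\lfloor w/2^j\rfloor$. For $j=p,p-1,\dots,0$, improve the current set until it is optimal for $w_j$. Since $w_p\in\{-1,0\}^E$ and $w_j-2w_{j+1}\in\{0,1\}^E$, at most $n$ improvements occur for each $j$. The last set is optimal for $w_0=w$. After the preprocessing of Theorem~\ref{thm:FT}, both the number of operations and the encoding lengths of all numbers are bounded by a polynomial in $n$.
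\end{proof}

For rational polytopes of known facet complexity, optimization and separation are polynomial-time equivalent~\cite[Theorem~6.4.9]{grotschel1988}. This gives the following consequence.

\begin{corollary}\label{cor:separation}
Under the common independence oracle, one can decide in polynomial time whether a given $z\in\QQ^E$ lies in the convex hull of $\{\,\chi_I\mid I\in\cI\,\}$, and find a separating hyperplane if it does not.
\end{corollary}

\begin{remark}
Among the four oracles compared in~\cite{berczi2023}, the maximum rank oracle is the only one that cannot simulate the common independence oracle, and it gives no information when one matroid is free. Theorem~\ref{thm:weighted} covers the other three at once. It does not improve the running times known for the stronger oracles; for instance, Oki's algorithm~\cite{oki2026} needs only $\mathrm{O}(r^3n^2)$ minimum rank queries, where $r$ is the maximum cardinality of a common independent set. We do not know whether a comparable number of common independence queries suffices.
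\end{remark}

\end{document}
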